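\documentclass[10pt]{article}
\usepackage{latexsym,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}
\def\mcP{\mathcal{P}}
\def\mcQ{\mathcal{Q}}
\title{Covering vertices by sequential stars: a search on the centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The {\sc $[k,\ell]$-Star Packing} problem asks for vertex-disjoint stars, each having between $k$ and $\ell$ satellites, that cover as many vertices of a graph as possible.
Hu et al.\ recently split the range $2\le k<\ell\le\infty$ into four settings, and gave an approximation algorithm and an analysis for each.
We give a short proof of all four guarantees, within their time bounds. The ratios obtained are:
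\begin{itemize}
\parskip=0pt
\item $\frac{k+1}2$ when $k\ge3$, whether $\ell$ is finite or not;
\item $\frac43$ when $k=2$ and $\ell=\infty$;
\item $1+\frac{\ell}{\ell+1}$, or $\frac53$ with a larger neighborhood, when $k=2$ and $\ell$ is finite.
\end{itemize}
We run local search on the set of centers and assign the satellites by bipartite matching.
The analysis may then choose, among the best assignments, one closest to the optimum.
This choice removes the need for augmenting configurations.
We also give a short proof of APX-hardness for $k=2$ and $\ell=\infty$.
\end{abstract}

\section{Introduction}
%==================================================================================================
An {\em $i$-star} consists of a {\em center} joined to $i$ further vertices, its {\em satellites}; an {\em $i^+$-star} has at least $i$ satellites.
Fix $2\le k<\ell$, where $\ell$ is an integer or infinity, and let $G=(V,E)$ be a graph on $n$ vertices.
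A {\em packing} is a set $\mcP$ of vertex-disjoint stars of $G$, not necessarily induced, each with at least $k$ and at most $\ell$ satellites.
We write $V(\mcP)$ and $E(\mcP)$ for the sets of vertices and edges of these stars.
The objective of {\sc $[k,\ell]$-Star Packing} is to maximize $|V(\mcP)|$.

The problem is NP-hard, while its counterpart with $k=1$ is polynomial~\cite{HK84,HK86}.
Most approximation results concern $\ell=\infty$.
For $k=2$ the ratio went from $2$~\cite{LL21} to $\frac95$~\cite{HZG25} and then to $\frac32$~\cite{HZC24};
for $k\ge3$ it went from $1+\frac k2$~\cite{HZG25} to $\frac{(k+1)^2}{2k+1}$~\cite{HZC24}.
Hu et al.~\cite{HZC26} improved both ratios and also treated finite $\ell$; see Table~\ref{tab01}.
Three of their four algorithms use {\em augmenting configurations}, which are arbitrarily long chains of stars along which satellites are shifted,
and the analyses trace charges along these chains.
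We know of no other proofs of their four theorems.

\subsection{Other related work}
%--------------------------------------------------------------------------------------------------
For finite $\ell$, star packing is a special case of weighted $(\ell+1)$-set packing.
See~\cite{FY14} for local search in unweighted set packing and~\cite{TZ26} for recent work on the weighted problem; we use no set packing algorithm.
In capacitated facility location it is standard to search over the open facilities only, and to reassign all clients optimally after each move~\cite{KPR00,ZCY05}.
We borrow this design, with centers in the role of facilities.

\subsection{Our contributions and paper organization}
%--------------------------------------------------------------------------------------------------
\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Setting & Hu et al.~\cite{HZC26} & This paper\\
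\hline
$k\ge3$, $\ell=\infty$ & $\frac{k+1}2$ in $O(n^{9.5})$ & $\frac{k+1}2$ in $O(n^{9})$\\
$3\le k<\ell<\infty$ & $1+\max\{\frac{k-1}2,\frac{(k+1)\ell}{3(\ell+1)}\}$ in $O(n^{10.5})$ & $\frac{k+1}2$ in $O(n^{10.5})$\\
$2=k<\ell<\infty$ & $1+\frac\ell{\ell+1}$ in $O(n^{8.5})$ & $1+\frac\ell{\ell+1}$ in $O(n^{6.5})$,\\
 & & or $\frac53$ in $O(n^{10.5})$\\
$k=2$, $\ell=\infty$ & $\frac43$ in $O(n^{15.5})$ & $\frac43$ in $O(n^{10.5})$
\end{tabular}
\caption{Approximation ratios and running times.\label{tab01}}
\end{table}

The main simplification is Lemma~\ref{lem:align}.
When a set of centers is locally optimal, {\em every} best assignment of satellites to it is a locally optimal packing.
We analyze the assignment that shares the most edges with an optimal packing.
Two single-edge exchanges then do the work of the two kinds of augmenting configurations in~\cite{HZC26}.
After this, finite $\ell$ needs no separate treatment when $k\ge3$ and only a few lines when $k=2$,
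and no exchange in the analysis involves more than three stars of the packing.

The trade operation and the notion of a heavy star come from~\cite{HZC26}.
So does the idea of passing an excess to a nearby ``companion'' star, of which Lemmas~\ref{lem:count} and~\ref{lem:two} are streamlined forms.
Grouping the optimal stars by their number of uncovered vertices, and the exchanges behind Lemma~\ref{lem:degree} and Observation~\ref{obs:core}, go back at least to~\cite{HZC24}.
All of these are proved afresh; the approximation results rely only on textbook bipartite matching.

Section 2 gives the algorithm and proves the ratios $\frac{k+1}2$ and $\frac53$.
Section 3 proves the ratios $1+\frac\ell{\ell+1}$ and $\frac43$.
Section 4, which is independent of the others, reproves the inapproximability theorem of~\cite{HZC26} with a slightly larger constant.
Section 5 concludes.

\section{Approximating the {\sc $[k,\ell]$-Star Packing} problem when $2\le k<\ell\le\infty$}
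%==================================================================================================
\subsection{The local search algorithm}
%--------------------------------------------------------------------------------------------------
For $C\subseteq V$, let $f(C)$ be the maximum of $|V(\mcP)|$ over the packings whose set of centers is exactly $C$, and let $f(C)=-\infty$ if there is none.
A packing attaining the maximum is a {\em best packing} for $C$.

\begin{observation}
\label{obs:match}
The value $f(C)$, and a best packing if one exists, can be computed in $O(n^{2.5})$ time.
\end{observation}
\begin{proof}
Take $k$ copies of each $c\in C$ and join them to the neighbors of $c$ in $V\setminus C$.
A packing with center set $C$ exists if and only if some matching saturates all the copies.
Suppose we have such a matching.
If $\ell=\infty$, attach each remaining vertex that has a neighbor in $C$ to one such neighbor.
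If $\ell$ is finite, add $\ell-k$ more copies of each center and augment to a maximum matching;
augmentation never unmatches a vertex, so every center keeps at least $k$ satellites.
In both cases the number of satellites is the largest possible.
The bipartite graphs have $O(n)$ vertices, so the Hopcroft--Karp algorithm~\cite{HK73} gives the time bound.
\end{proof}

\begin{definition}[Algorithm {\sc Search-$t$}]
Start with $C=\emptyset$.
While some $C'\subseteq V$ satisfies $|C\setminus C'|\le t$, $|C'\setminus C|\le t+1$ and $f(C')>f(C)$, replace $C$ by $C'$.
Return a best packing for the final set $C$.
\end{definition}

There are at most $n+1$ iterations, each evaluating $O(n^{2t+1})$ sets.
Hence {\sc Search-$t$} takes $O(n^{2t+4.5})$ time. We use $t=1$ and $t=3$.

\begin{definition}[Trade]
A {\em $t$-trade} turns a packing into another packing by removing at most $t$ stars and adding at most $t+1$ stars.
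It is {\em improving} if the number of covered vertices increases.
A packing is {\em $t$-stable} if it has no improving $t$-trade.
({\em Comment}: Changing the satellites of a star counts as one removal and one addition.)
\end{definition}

\subsection{Performance analysis}
%--------------------------------------------------------------------------------------------------
Let $\mcQ$ be an optimal packing, and let $C$ be the final set of {\sc Search-$t$}, where $t\ge1$.
Among the best packings for $C$, choose $\mcP$ to maximize $|E(\mcP)\cap E(\mcQ)|$.
It covers as many vertices as the output, so it suffices to compare $\mcP$ with $\mcQ$.
Following~\cite{HZC26}, we call the stars of $\mcQ$ {\em optimal}, and the stars of $\mcP$ and their centers and satellites {\em internal}.
Unless another packing is indicated, {\em covered} means belonging to $V(\mcP)$.

\begin{lemma}
\label{lem:align}
The packing $\mcP$ is $t$-stable and has the following properties.
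\begin{enumerate}
\parskip=0pt
\item[{\rm (A)}] No edge of $\mcQ$ joins an internal center to an uncovered vertex.
\item[{\rm (B)}] Suppose $\ell=\infty$, and let $v$ be a satellite of an internal $(k+1)^+$-star with center $c$.
If an edge of $\mcQ$ joins $v$ to some internal center, then $vc\in E(\mcQ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An improving $t$-trade would yield a center set $C'$ that the algorithm accepts.

(A) Suppose $cx\in E(\mcQ)$, with $c\in C$ and $x$ uncovered.
The internal star at $c$ has $\ell<\infty$ satellites, since otherwise we could attach $x$ to it.
At most $\ell$ edges of $\mcQ$ meet $c$ and one of them is $cx$, so this star has an edge $cv\notin E(\mcQ)$.
Replacing $cv$ by $cx$ gives a best packing for $C$ that shares more edges with $\mcQ$, a contradiction.

(B) If $vc'\in E(\mcQ)$ with $c'\in C$, and $vc\notin E(\mcQ)$, then replacing $vc$ by $vc'$ gives the same contradiction.
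\end{proof}

From now on we use nothing about $\mcP$ except Lemma~\ref{lem:align}, and (B) is needed only in Section 3.

\begin{lemma}
\label{lem:degree}
Let $\mcP'$ be a packing obtained from $\mcP$ by replacing $j$ of its $k$-stars by $j$ other $k$-stars, where $0\le j\le t-1$.
Then every vertex that is not a center of $\mcP'$ has at most $k-1$ neighbors outside $V(\mcP')$.
\end{lemma}
\begin{proof}
Otherwise, such a vertex $z$ is the center of a $k$-star $T$ whose satellites lie outside $V(\mcP')$.
If $z\notin V(\mcP')$, add $T$.
If $z$ is a satellite of a $(k+1)^+$-star, detach it and add $T$.
If $z$ is a satellite of a $k$-star $S$, remove $S$ and add $T$ with the center of $S$ as an extra satellite, which is allowed since $k<\ell$.
Each of these is an improving $1$-trade for $\mcP'$, and thus completes an improving $(j+1)$-trade for $\mcP$.
\end{proof}

By (A) and Lemma~\ref{lem:degree} with $j=0$, an optimal star has at most $k-1$ uncovered satellites. This permits the next definition.

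\begin{definition}[Cores and heavy stars]
In each optimal star that contains an uncovered vertex, delete covered satellites until exactly $k$ satellites remain.
The resulting $k$-star is a {\em core}.
It is of {\em Type-$i$} if it has exactly $i$ covered vertices, and $n_i$ denotes the number of Type-$i$ cores.
An internal star is {\em heavy} if it meets a Type-1 core.
\end{definition}

The cores are pairwise disjoint, each has a covered satellite, and together they contain all uncovered vertices of $V(\mcQ)$.

\begin{observation}
\label{obs:core}
\begin{enumerate}
\parskip=0pt
\item A heavy star is a $k$-star. It meets only one Type-1 core, and does so in a satellite.
\item If a Type-2 core contains an internal center $c$, then the center of the core is an internal satellite, adjacent to $c$ and to the $k-1$ uncovered vertices of the core.
\end{enumerate}
\end{observation}
\begin{proof}
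The covered vertex of a Type-1 core has an uncovered neighbor in the core, so it is an internal satellite by (A).
If it lay in an internal $(k+1)^+$-star, we could detach it and add the core.
If an internal $k$-star met two Type-1 cores, we could replace it by the two cores.
Both are improving $1$-trades.

In item 2, the core contains both $c$ and an uncovered vertex, so by (A) its center is neither uncovered nor an internal center.
\end{proof}

To {\em flip} a heavy star is to replace it by its Type-1 core.
This preserves the number of covered vertices, and uncovers the $k$ vertices of the star outside that core, including its center.

\begin{lemma}
\label{lem:count}
If $t=3$, then $4n_1+2n_2\le\sum_{S\in\mcP}\max\{4,|V(S)|\}$.
\end{lemma}
\begin{proof}
No Type-2 core has both its covered vertices in heavy stars, since otherwise we could flip these one or two stars and add the core.
Let each Type-1 core give four tokens to its covered vertex.
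Let each Type-2 core divide two tokens equally among those of its covered vertices that lie in non-heavy stars.
A heavy star receives exactly four tokens. It remains to show that a non-heavy star $S$ receives at most $|V(S)|$.

This is clear unless some $w\in V(S)$ receives two tokens, from a core $T$ whose other covered vertex $v$ lies in a heavy star $H$.
Flip $H$, so that $w$ is the only vertex of $T$ still covered.
If $w$ were the center of $S$, then by Observation~\ref{obs:core}(2) $v$ would be a satellite of $H$ and would now have $k$ uncovered neighbors:
$k-1$ in $T$, and the center of $H$. This contradicts Lemma~\ref{lem:degree}.
So $w$ is a satellite. Moreover $S$ is a $k$-star, or else detaching $w$ and adding $T$ would complete an improving $2$-trade.

Now replace $S$ by $T$ as well.
The resulting packing $\mcP'$ is obtained from $\mcP$ by exchanging two $k$-stars, and it covers no vertex of $S$ except $w$.
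There are two consequences.
\begin{itemize}
\parskip=0pt
\item No other vertex of $S$ receives two tokens.
Otherwise, flip the heavy star met by the core that gives them (unless that star is $H$), and add this core. This completes an improving $3$-trade.
\item The center of $S$ receives no token.
Otherwise it lies in a Type-2 core other than $T$, and by Observation~\ref{obs:core}(2) the center of that core violates Lemma~\ref{lem:degree} for $\mcP'$.
\end{itemize}
Hence $S$ receives at most $2+(k-1)=|V(S)|$ tokens.
\end{proof}

\begin{theorem}
\label{thm01}
Let $2\le k<\ell\le\infty$.
The algorithm {\sc Search-$3$} runs in $O(n^{10.5})$ time and approximates {\sc $[k,\ell]$-Star Packing} within $\frac{k+1}2$ if $k\ge3$, and within $\frac53$ if $k=2$.
When $\ell=\infty$, these ratios can be achieved in $O(n^9)$ time.
\end{theorem}
\begin{proof}
Put $N=|V(\mcP)|$.
The number of uncovered vertices in a Type-$i$ core is
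\[
k+1-i\;\le\;\frac{k-2}3\,i+\frac{k+1}3\max\{3-i,0\}.
\]
Summing over the cores and using $\sum_i i\,n_i\le N$, we get
\[
|V(\mcQ)|\;\le\; N+\sum_i(k+1-i)\,n_i\;\le\;\frac{k+1}3\,(N+2n_1+n_2).
\]
By Lemma~\ref{lem:count}, $2n_1+n_2$ is at most $\frac12N$ if $k\ge3$, and at most $\frac23N$ if $k=2$. The ratios follow.

The argument used only $3$-stability and (A).
When $\ell=\infty$, stability implies (A), because an uncovered neighbor can always be attached to a center.
It is then enough to apply improving $3$-trades directly, as in~\cite{HZC26}.
There are $O(n^7)$ ways to remove at most three stars and choose a set $Z$ of at most four new centers among the vertices then uncovered.
By Hall's theorem, the new stars exist if and only if every $Y\subseteq Z$ has at least $k|Y|$ uncovered neighbors outside $Z$,
and in that case they can cover all uncovered neighbors of $Z$.
Each choice is thus evaluated in $O(n)$ time, and there are at most $n+1$ iterations.
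\end{proof}

\section{Approximating the {\sc $[2,\ell]$-Star Packing} problem}
%==================================================================================================
Let $k=2$ and keep the notation of Section 2.
Every core is of Type-1 or Type-2, so
\begin{equation}
\label{eq01}
|V(\mcQ)|=|V(\mcP)|-|V(\mcP)\setminus V(\mcQ)|+2n_1+n_2.
\end{equation}

\begin{definition}[Anchor and tip]
In each Type-2 core, fix a neighbor, within the core, of the uncovered vertex and call it the {\em anchor}.
The other covered vertex is the {\em tip}.
An internal star is {\em active} if it contains an anchor.
\end{definition}

The center of a Type-2 core is its uncovered vertex or its anchor, and it is the only neighbor of the tip in $\mcQ$.

\begin{observation}
\label{obs:anchor}
Every anchor is a satellite of a non-heavy internal star.
\end{observation}
\begin{proof}
An anchor $v$ has an uncovered neighbor $x$ in its core, so it is an internal satellite by (A).
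If it lay in a heavy star with center $c$, then flipping that star and adding the path $x$-$v$-$c$ would be an improving $1$-trade.
\end{proof}

\subsection{The performance analysis for finite $\ell$}
%--------------------------------------------------------------------------------------------------
\begin{theorem}
\label{thm02}
For $2<\ell<\infty$, the algorithm {\sc Search-$1$} runs in $O(n^{6.5})$ time and approximates {\sc $[2,\ell]$-Star Packing} within $1+\frac\ell{\ell+1}$.
\end{theorem}
\begin{proof}
The heavy stars have $2n_1$ satellites in total, and the $n_2$ anchors are satellites of other internal stars.
At most $\frac\ell{\ell+1}|V(\mcP)|$ vertices are internal satellites. Now apply Eq.~(\ref{eq01}).
\end{proof}

\subsection{The performance analysis for $\ell=\infty$}
%--------------------------------------------------------------------------------------------------
Let $\ell=\infty$ and $t=3$.
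We show that each internal star has to pay for at most one unit of the difference $|V(\mcQ)|-|V(\mcP)|$.

For each active star $S$, with center $c$, designate one of the cores anchored in $S$ as its {\em home core}.
At most one of these cores comes from an optimal star containing $c$; if there is one, choose it.
Let $v_0$ and $x_0$ be the anchor and the uncovered vertex of the home core.
Then $S$ can {\em give away} any set of its satellites not containing $v_0$, while keeping its other vertices covered:
either at least two satellites remain, or only the edge $cv_0$ remains and we extend it to the $2$-star $c$-$v_0$-$x_0$.

\begin{definition}[Sources and targets]
There are two kinds of {\em sources}. Each source has a {\em target} $w$ and a way to be {\em served}.
\begin{enumerate}
\parskip=0pt
\item[{\rm (i)}] A Type-2 core that is not a home core.
Let $v$ be its anchor and $w$ its tip.
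To serve it, let the active star containing $v$ give $v$ away, and add the core.
\item[{\rm (ii)}] A heavy star $H$ whose center $c$ lies in $V(\mcQ)$.
Let $b$ be the satellite of $H$ outside its Type-1 core.
In the optimal star containing $c$, fix an edge $vw$ with $v\in\{b,c\}$ and $w\notin\{b,c\}$.
To serve $H$, flip it and add the $2$-star with edges $bc$ and $vw$.
\end{enumerate}
\end{definition}

In (ii), the edge $vw$ exists because an optimal star is connected and has at least three vertices.
The Type-1 core of $H$ has an uncovered center, so by (A) it comes from an optimal star not containing $c$.
Hence $w$ lies neither in this core nor in $H$.

Serving a source replaces one internal star by two stars, keeps the vertices of that star covered, and covers at least one new vertex.
It yields a packing provided that no other star still uses $w$.

\begin{lemma}
\label{lem:two}
\begin{enumerate}
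\parskip=0pt
\item Every target is an internal satellite.
\item No target is an anchor or lies in a Type-1 core, and distinct sources have distinct targets.
\item An internal star that contains a target is neither active nor heavy, and it contains only one target.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The target $w$ is covered, since otherwise serving its source is an improving $1$-trade.
Suppose $w$ is an internal center.
For a source $H$ of kind (ii), flipping $H$ and attaching $v$ to $w$ is an improving $2$-trade.
For a source of kind (i), we have $vw\in E(\mcQ)$, because by (A) the neighbor of $w$ in the core is covered.
Let $S$ be the internal star containing $v$, with center $c$.
By the choice of the home core, the optimal star containing $v$ avoids $c$, so $w\ne c$ and $vc\notin E(\mcQ)$.
By (B), $S$ is a $2$-star, and therefore it covers a new vertex when it gives $v$ away.
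Attaching $v$ to $w$ completes an improving $2$-trade.

2. For sources of kind (i) alone, this holds because the cores are disjoint.
Let $w$ be the target of a heavy star $H$, and flip $H$, which uncovers the neighbor $v$ of $w$.
If $w$ is an anchor or lies in a Type-1 core, then it has a second uncovered neighbor in its core.
If $w$ is also the target of another heavy star, then flipping that star as well gives it a second uncovered neighbor.
By item 1, both contradict Lemma~\ref{lem:degree}.
Finally, $w$ is not a tip: its neighbor $v$ in $\mcQ$ belongs to $V(\mcP)$ and, by Observation~\ref{obs:anchor}, is not an anchor.

3. Let $S$ be the internal star containing the target $w$.
By items 1 and 2, we can free $w$ at no further loss in each of the following cases.
If $S$ is active, it gives $w$ away (together with $v$, if the source is a core anchored in $S$).
If $S$ is a non-active $3^+$-star, detach $w$.
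If $S$ is heavy, flip it.
In each case, serving the source completes an improving $2$-trade.
So $S$ is a $2$-star that is neither active nor heavy.

If both satellites of $S$ are targets, remove $S$ and serve both sources;
when they are cores anchored in the same star, that star gives both anchors away at once.
At least two vertices are gained, and only the center of $S$ is lost.
This is an improving $3$-trade, a contradiction.
\end{proof}

\begin{theorem}
\label{thm03}
The algorithm {\sc Search-$3$} runs in $O(n^{10.5})$ time and approximates {\sc $[2,\infty)$-Star Packing} within $\frac43$.
\end{theorem}
\begin{proof}
Let $a$ be the number of active stars. There are $n_1$ heavy stars, and none of them is active.
There are $n_2-a$ sources of kind (i), and at least $n_1-|V(\mcP)\setminus V(\mcQ)|$ of kind (ii).
Lemma~\ref{lem:two} maps the sources injectively to the internal stars that are neither active nor heavy, so
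\[
(n_2-a)+\bigl(n_1-|V(\mcP)\setminus V(\mcQ)|\bigr)\le|\mcP|-a-n_1.
\]
By Eq.~(\ref{eq01}), $|V(\mcQ)|\le|V(\mcP)|+|\mcP|\le\frac43|V(\mcP)|$.
\end{proof}

\section{An approximation lower bound for {\sc $[2,\infty)$-Star Packing}}
%==================================================================================================
Hu et al.~\cite{HZC26} obtain the lower bound $\frac{2077}{2076}-\epsilon$ from a satisfiability problem, using clause and variable gadgets.
We reduce from independent set instead.
Our graphs are bipartite of maximum degree at most four, a class on which NP-hardness is due to Li and Lin~\cite{LL21}; the graphs in~\cite{HZC26} are subcubic.

Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC06} proved that maximum $3$-dimensional matching is NP-hard to approximate within any constant below $\frac{95}{94}$,
even if every element occurs in exactly two triples.
Passing to the intersection graph of the triples, the same holds for maximum independent set in graphs of maximum degree at most three.

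\begin{theorem}
\label{thm04}
For every constant $1\le\rho<\frac{1425}{1424}$, approximating {\sc $[2,\infty)$-Star Packing} within $\rho$ is NP-hard.
\end{theorem}
\begin{proof}
Let $F$ be a graph of maximum degree at most three, with $p$ vertices, $q\le\frac32p$ edges and independence number $\alpha\ge\frac14p$.
Form $G$ by subdividing every edge of $F$ once and attaching a new path $v$-$a_v$-$b_v$ at every vertex $v$ of $F$. It has $3p+q$ vertices.

Let $I$ be a maximum independent set of $F$. For $v\in I$, take the $2$-star $v$-$a_v$-$b_v$.
Make each $v\notin I$ a center with satellite $a_v$, and attach each subdivision vertex to an end of its edge outside $I$.
Every $v\notin I$ has a neighbor in $I$, and so gets a second satellite.
This packing leaves $p-\alpha$ vertices uncovered.

Conversely, consider a packing that leaves $u$ vertices uncovered, and let $J$ be the set of those $v$ for which $b_v$ is covered.
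For $v\in J$, the packing must contain the $2$-star $v$-$a_v$-$b_v$.
Hence every edge of $F$ inside $J$ has its subdivision vertex uncovered.
Deleting from $J$ one end of each such edge gives an independent set of size at least $p-u$.

The optimum for $G$ is therefore $2p+q+\alpha\le15\alpha$.
A $\rho$-approximate packing has $u\le p-\alpha+15\alpha(1-\frac1\rho)$, and yields an independent set of size at least $(1-15(1-\frac1\rho))\,\alpha$.
The factor in front of $\alpha$ is a constant larger than $\frac{94}{95}$.
\end{proof}

\section{Conclusions}
%==================================================================================================
Theorems~\ref{thm01}--\ref{thm03} recover the four approximation guarantees of~\cite{HZC26} within the original time bounds.
For finite $\ell$, Theorem~\ref{thm01} gives a smaller ratio when $k\in\{2,3\}$, and when $k=4$ and $\ell\ge10$.
In the proof of the ratio $\frac43$, the assumption $\ell=\infty$ enters only through (B) and Lemma~\ref{lem:two}(1), where a vertex is attached to a center that might otherwise be full.
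We leave open whether the same search achieves $\frac43$ for $k=2$ and finite $\ell$.

\end{document}
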